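# Hypoellipticity beyond superlogarithmic estimates: sharp rates along transversal curves, and convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohn proved that $\Box_b$ and the $\bar\partial$-Neumann problem are hypoelliptic if a subelliptic multiplier $\rho$ satisfies $d\log|\rho|\to0$, where $d$ is the distance to a submanifold $S$ of small holomorphic dimension. We weaken the hypothesis on $S$. For transversal curves we replace $d$ by $d^4$ in all dimensions, and by any power of $d$ when the Levi corank is at most the form degree. The last result is optimal. On convex domains no rate is needed along transversal curves. For convex domains in $\mathbb C^2$ we characterize hypoellipticity completely.

## 1. Introduction

Let $M$ be a smooth pseudoconvex CR manifold of dimension $2n-1$, with complex structure $J$, Levi form $\mathcal L\ge0$ and Levi null spaces $N_x\subset T_xM$. Fix $1\le q\le n-1$. We treat two problems together.

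* **(CR)** $D=\bar\partial_b$ and $\Box=\Box_b$. The characteristic set has two halves $\Sigma^\pm$.
* **(N)** $M$ bounds a pseudoconvex domain $\Omega$ in a Hermitian manifold, $D=\bar\partial$, and $\Box$ is the $\bar\partial$-Neumann Laplacian.

Call $x\in M$ **$q$-regular** if the following holds for all $q'\ge q$.

* In (N): a $(0,q')$-form $u\in\operatorname{Dom}\Box$ is smooth up to the boundary near $x$ whenever $\Box u$ is.
* In (CR): $WF(u)$ misses $\Sigma_x^+$ whenever $WF(\Box u)$ does, for $u$ of degree $q'$. The same holds for $\Sigma^-_x$ in degree $n-1-q'$.

In particular $\Box_b$ is then hypoelliptic in degrees $q,\dots,n-1-q$. If $q=1$ and $\bar\partial_b$ has closed range, it is also hypoelliptic on functions $u\perp\ker\bar\partial_b$. To see this at $\Sigma^+$, write $u=D^*\varphi$ with $D\varphi=0$, and apply the definition to $Du$ and then to $\varphi$. These are the conclusions of [K02, Theorems 1.5–1.8].

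Let $S\subset M$ be a submanifold, $x_0\in S$, and $d=\operatorname{dist}(\cdot,S)$. Let $\rho\in\mathcal I_q^+(x_0)$ be a subelliptic multiplier [K02, Definition 5.1]. By [K02, Theorem 8.2] these are also the multipliers for (N). Consider, near $x_0$, the condition

$$\rho\neq0\text{ off }S,\qquad d^{\,k}\log|\rho|\to0\quad\text{as }d\to0.\tag{$K_k$}$$

### Previous results

Kohn [K02] proved a superlogarithmic estimate, and hence hypoellipticity, under $(K_1)$ when $\dim_{\mathbb C}(TS\cap JTS)\le q-1$. Christ [C1] obtained related results in dimension three. For three-dimensional tubes he showed that hypoellipticity is equivalent to the superlogarithmic estimate [C2], so the exponent $1$ cannot be raised for general $S$. Estimates with general gains appear in [KZ, BKPZ].

Kohn singled out curves transversal to the complex tangent space as the natural geometric case [K00, K02]. Christ [C3] showed that transversality alone does not suffice. The later positive results [BKZ, BPZ, BKPZ, F, Kh] assume that derivatives of a defining function, or of a system of cutoffs, are multipliers or are dominated by weights. These assumptions are verified there for explicit models.

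### New results

**Theorem A.** All points near $x_0$ are $q$-regular in each of the following cases.

* **(a)** $\dim_{\mathbb C}(TS\cap JTS\cap N)\le q-1$ at $x_0$, and $(K_1)$ holds. In this case Kohn's superlogarithmic estimate also holds.
* **(b)** $S$ is a transversal curve, and $(K_4)$ holds.
* **(c)** $TS\cap N=0$ and $\dim_{\mathbb C}N\le q$ at $x_0$, and $(K_k)$ holds for some $k$.

Part (a) contains Kohn's theorem and is a modest refinement of it. Parts (b) and (c) reach rates at which superlogarithmic estimates fail in general. Part (c) covers every transversal curve when $q=n-1$, in particular when $n=2$. It is sharp.

**Theorem B.** Let $\omega(t)\ge1/t$ be nonincreasing on $(0,1)$, and not $O(t^{-k})$ for any $k$. There is a smooth bounded pseudoconvex domain in $\mathbb C^2$, strongly pseudoconvex off a transversal circle $S$, with a subelliptic multiplier $\rho\ge e^{-\omega(d)}$ near $S$, on which $\Box$ is not hypoelliptic on $(0,1)$-forms.

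Now let $\Omega\subset\mathbb C^n$ be smooth, bounded and convex. Let $W_\ell(\delta)$ be the supremum of all $W$ for which some rectangle

$$\{a+\zeta V:\ |\operatorname{Re}\zeta|\le W,\ |\operatorname{Im}\zeta|\le\ell\},\qquad |V|=1,$$

lies in $\{z\in\bar\Omega:\operatorname{dist}(z,b\Omega)\le\delta\}$. Put $W_\ell(\delta)=0$ if there is none.

**Theorem C.** If

$$W_\ell(\delta)\log\delta\to0\quad(\delta\to0)\qquad\text{for every }\ell>0,\tag{R}$$

then every point of $b\Omega$ is $1$-regular. If $n=2$, then (R) is necessary and sufficient for hypoellipticity of the $\bar\partial$-Neumann problem on $(0,1)$-forms.

**Corollary D.** The $\bar\partial$-Neumann problem is hypoelliptic in all positive degrees on a smooth bounded convex domain in $\mathbb C^n$ if the boundary contains no line segment, or if the points of infinite type lie on a transversal curve. No rate is required.

We do not know whether the exponent $4$ in (b) is optimal, or whether (R) is necessary when $n\ge3$.

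## 2. Preliminaries

We work in a small patch with an orthonormal frame $L_1,\dots,L_{n-1}$ of $T^{1,0}M$. In (N) we add the normal field $L_n$ and use coordinates $(x,r)$, with $r$ the signed distance. Fourier multipliers and Sobolev norms $\|\cdot\|_s$ are tangential and act on coefficients. Test forms are supported in the patch, and in (N) they lie in $\operatorname{Dom}D^*$.

A Hermitian form $H$ on vectors acts on forms by $H(v)=\sum'_KH(\sum_jv_{jK}L_j)$. Put $(\iota_fv)_K=\sum_j(L_jf)v_{jK}$, so that $D^*(fv)=fD^*v-\iota_fv$.

In (N), let $H_f$ be the complex Hessian. In (CR), choose a purely imaginary field $T$ with $[L,\bar L]\equiv\mathcal L(L)T$ modulo complex tangent fields, and put

$$H_f(L)=\bar LLf+[L,\bar L]^{1,0}f+\tfrac12\mathcal L(L)Tf.$$

On a boundary the two Hessians differ by $O(|df|)\mathcal L$.

In (CR), let $\Psi$ be Kohn's multiplier $\Psi^+$, whose symbol is $1$ in a cone around $\Sigma^+$. In (N), let $\Psi=1$. Set

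$$Q(v)=\|Dv\|^2+\|D^*v\|^2+\|v\|^2+\|(1-\Psi)v\|_1^2 .$$

Write $\|u\|_\phi=\|e^{-\phi/2}u\|$. We use the Morrey–Kohn–Hörmander inequality

$$\tfrac12\sum\|\bar L_ju\|_\phi^2+\int H_\phi(u)e^{-\phi}\le C_0\Big(\|Du\|_\phi^2+\|D^*u+\iota_\phi u\|_\phi^2+\|u\|_\phi^2+\|(1-\Psi)e^{-\phi/2}u\|_1^2\Big),\tag{2.1}$$

where $C_0$ is independent of $\phi$. See [H, §3.1] for (N). For (CR), see [Kh, §2.1] and apply the sharp Gårding inequality to the Levi term. Zero-order perturbations of $D$ change only $C_0$.

**Lemma 1.** Let $0\le\lambda\le1$, and suppose that $0\le G(v)\le\epsilon H_\lambda(v)+E(v)$ pointwise, with $E\geq0$. Put $\mu=e^{\lambda-1}/2C_0$, and $D_\Phi=e^\Phi De^{-\Phi}$ for real $\Phi$. Then

$$\int G(v)\le C\epsilon\Big(\|D_\Phi v\|^2+\|D_\Phi^*v\|^2+\|v\|^2+\int|H_\Phi(v)|+\|(1-\Psi)e^{-\mu/2}v\|_1^2\Big)+C\int E(v),$$

where $C$ depends only on $C_0$.

*Proof.* Apply (2.1) with $u=e^{-\Phi}v$ and $\phi=\mu-2\Phi$. Then $D^*u+\iota_\phi u=e^{-\Phi}(D_\Phi^*v+\iota_\mu v)$. Also

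$$H_\mu(v)=\mu H_\lambda(v)+\mu|\iota_\lambda v|^2,\qquad 2C_0|\iota_\mu v|^2\le\mu|\iota_\lambda v|^2.$$

So $\int\mu e^{-\mu}H_\lambda(v)$ is at most a constant times the bracket. Multiply the hypothesis by $\mu e^{-\mu}\asymp1$ and integrate. ∎

Call a function $e(v)=e(x,v)\ge0$, homogeneous of degree two in the $(0,q)$-form $v$, **subelliptic** if for some $\gamma>0$

$$\int e(v)\le C\,Q(v)^{1-\gamma}\|v\|_{-1}^{2\gamma}.$$

This class is closed under sums, under domination, and under $e\mapsto|v|e^{1/2}$. By interpolation it contains $|\rho|^2|v|^2$. It contains $\mathcal L(v)$, because the Levi matrix $c$ satisfies $\|cv\|_{1/2}^2\le CQ(v)$. This follows from sharp Gårding in (CR), and from [K79, §4] in (N). In (N) the class also contains $r^2|v|^2$ and the squared normal part $|v_{\rm nor}|^2$ [K79, §4].

For a $(0,q+1)$-form $v$, let $v^j=(v_{Ij})_I$ be its contractions. The basic identity gives $\sum Q(v^j)\le CQ(v)$, as in [K02, Proposition 5.2]. Hence $\sum_je(v^j)$ is subelliptic in degree $q+1$.

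## 3. A criterion with frequency-dependent cutoffs

The criterion below builds on those of [C1, BPZ, Kh], and uses weights in the manner of [BC]. It is local, needs no closed range, and lets the cutoff depend on the frequency and on the point.

**Proposition 2.** Let $e$ be subelliptic near $x_0$. Suppose that every neighbourhood of $x_0$ contains a compact set $K$ and a neighbourhood $V$ of $x_0$ with the following property. For each $\epsilon>0$, all $\tau\ge\tau(\epsilon)$ and all $p\in V$, there are smooth $\psi,\lambda$ with values in $[0,1]$ such that

$$\psi(p)=1,\qquad\operatorname{supp}\psi\subset K,\qquad|\partial^\alpha\psi|+|\partial^\alpha\lambda|\le C_{\alpha,\epsilon}\tau^{\epsilon|\alpha|},$$

and, for $(0,q)$-forms on the patch in $M$,

$$G(v):=|v|^2+(\log\tau)^2|\iota_\psi v|^2+\log\tau\,|H_\psi(v)|\le\epsilon H_\lambda(v)+\tau^\epsilon e(v).\tag{3.1}$$

Then $x_0$ is $q$-regular.

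*Proof.* **Reductions.** In (N), extend $\lambda$ and $\psi$ independently of $r$, and multiply $\psi$ by a fixed cutoff in $r$. Thicken $K$ and $V$ accordingly. The resulting errors in (3.1) are

$$O(\tau^{3\epsilon})\big(|r||v|^2+|v||v_{\rm nor}|+\mathcal L(v)\big).$$

After enlarging $e$ and renaming $\epsilon$, (3.1) therefore holds in the collar. By contraction it holds in all degrees $\ge q$. We prove the following.

> **Claim.** Let $u$ have degree $\ge q$, with $WF(u)\subset\Sigma^+$ in (CR), or $u\in\operatorname{Dom}D^*$ in (N). If $Du$ and $DD^*u$ are smooth near $x_0$, so is $u$.

The Claim implies the proposition. In (CR), ellipticity off $\Sigma^\pm$ and a microlocal cutoff reduce us to the case where $WF(u)\subset\Sigma^+$ and $\Box u$ is smooth. Since $DD^*(Du)=D\Box u$, the Claim shows that $Du$ is smooth. Then $DD^*u=\Box u-D^*Du$ is smooth, and so is $u$.

The assertion at $\Sigma^-$ follows from the conjugate-linear duality of [K02, §3]. It interchanges $\Sigma^\pm$ and turns $D^*$ into a complex with the principal part of $D$.

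**Set-up.** Take a cutoff $\chi$, equal to $1$ near $x_0$ and supported where the hypotheses of the Claim hold. Choose $K$ in the interior of $\{\chi=1\}$. Put $u_1=\chi u$ and $u_2=\chi D^*u$. Then

$$Du_1=f_1,\qquad D^*u_1=u_2+f_2,\qquad Du_2=f_3,$$

where the $f_i$ are smooth near $K$. All these forms lie in some $H^{-s_0}$, with $s_0=0$ in (N).

Fix $s$ large, and then $B$ much larger. Let $\mathsf m$ be the Fourier multiplier with symbol

$$m_\tau(\xi)=\big(\langle\xi\rangle/\tau+\tau/\langle\xi\rangle\big)^{-B}.$$

Put $\Phi=s\psi\log\tau$ and $v_i=\chi_1e^\Phi\mathsf mu_i$, where the cutoff $\chi_1$ equals $1$ near $\operatorname{supp}\chi$. In (N) the boundary is noncharacteristic for $D\oplus D^*$, so $v_1\in H^1\cap\operatorname{Dom}D^*$, and §2 applies by density.

Below $\epsilon<1/8$ and $\tau$ is large. Constants may depend on $s$ and $u$, but not on $\epsilon$, $\tau$ or $p$. We need three facts.

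(i) The symbols $\tau^Bm_\tau$ are bounded in $S^B$. So $\mathsf mf=O(\tau^{-B})$ wherever $f$ is smooth, and this also holds microlocally. Since $\Phi=0$ off $K$, we get $\|e^\Phi\mathsf mf_i\|\le C\tau^{s_0}$, and the errors caused by $\chi_1$ are $O(1)$. Up to $O(\tau^{-s-1})$ in $\|\cdot\|_1$, the spectrum of $\mathsf mu_i$ lies in $\{|\xi|\ge\sqrt\tau\}$, and in (CR) it also lies in a small cone around $\Sigma^+$.

(ii) The functions $\chi_1e^\Phi$ and $\chi_1e^{\Phi-\mu/2}$ have derivatives $O(\tau^{s+|\alpha|/4})$. So their parts with frequency above $\tau^{1/3}$ are $O(\tau^{-\infty})$. With (i) this gives

$$\|v_1\|_{-1}\le C\tau^{-1/2}(\|v_1\|+1),\qquad\|(1-\Psi)v_1\|_1+\|(1-\Psi)e^{-\mu/2}v_1\|_1\le C.$$

(iii) For $A=D$ or $D^*$ we have $\|e^\Phi[A,\mathsf m]u_i\|\le C(\|v_i\|+1)$.

To prove (iii), write $[A,\mathsf m]=P\mathsf m$ with $P=A-\mathsf mA\mathsf m^{-1}$. Uniformly in $\tau$, the weight $m_\tau$ is temperate and $|\partial^\alpha m_\tau^{\pm1}|\le C_\alpha\langle\xi\rangle^{-|\alpha|}m_\tau^{\pm1}$. So $P$ is a bounded family of tangential operators of order zero. In (N) we use here that the coefficient of $\partial_r$ in $A$ is constant.

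By (i) we may cut off the symbol of $P$ to $|\xi|\ge\sqrt\tau/2$. Its kernel is then

$$O\big(|x-y|^{1-2n}(1+\sqrt\tau|x-y|)^{-\infty}\big).$$

The factor $|e^{\Phi(x)-\Phi(y)}-1|$ is at most $C\tau^{1/4}|x-y|$ for $|x-y|\le\tau^{-1/4}$, and at most $\tau^s$ everywhere. Schur's test bounds $e^\Phi Pe^{-\Phi}-P$, which proves (iii).

**The estimate.** Put $E^2=\tau^{2s_0}+\int G(v_1)$. Since $e^\Phi D^*e^{-\Phi}=D_\Phi^*+2\iota_\Phi$, facts (i) and (iii) give, in $L^2$,

$$D_\Phi v_1=O(E),\qquad D^*_\Phi v_1=v_2+O(E),\qquad D_\Phi v_2=O(\|v_2\|+E).$$

Hence

$$\|v_2\|^2=(D_\Phi v_2,v_1)+O(E\|v_2\|)\le CE(\|v_2\|+E).$$

So $\|v_2\|$ and $\|D_\Phi^*v_1\|$ are $O(E)$, and $Q(v_1)\le\tau^{3\epsilon}E^2$. Lemma 1 and (ii) now give

$$\int G(v_1)\le C(\epsilon+\tau^{4\epsilon-\gamma})E^2 .$$

Fixing $\epsilon$ small, we obtain $\|v_1\|\le C\tau^{s_0}$.

We have $\psi\ge\frac12$ within tangential distance $\tau^{-1/4}$ of $p$. Covering $V$ by such sets gives

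$$\|\mathsf mu_1\|_{L^2(V)}\le C\tau^{s_0+n-s/2}.$$

For $0<t<B$ we have $\int_0^\infty\tau^{t-1}m_\tau(\xi)\,d\tau=c\langle\xi\rangle^t$. Since $s$ is arbitrary, all tangential derivatives of $u$ are locally in $L^2$ on $V$. In (N), the normal derivatives follow from the noncharacteristic equation $(DD^*+D^*D)u\in C^\infty$, read with formal adjoints. ∎

## 4. Proof of Theorem A

The hypotheses are open along $S$, and (3.1) is trivial off $S$. So it suffices to treat $x_0$.

### 4.1. The bounded weight

Let $g=(g_i)$ be defining functions for $S$. We may replace $d$ by $|g|$. In all three cases the form $\sum|Lg_i|^2+\mathcal L(L)$ has a kernel of dimension less than $q$. Thus on $(0,q)$-forms

$$\sum|\iota_{g_i}v|^2+\mathcal L(v)\ge c|v|^2.$$

Fix $0<\eta<1$, and put

$$a=(\eta/\log\tau)^{1/k},\qquad\lambda=\kappa(|g|^2/a^2).$$

Here $0\le\kappa\le1$ is smooth, equals $t/2$ on $[0,1]$, and is constant for large $t$.

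On $\{d\le a\}$ we have $H_\lambda(v)\ge a^{-2}\sum|\iota_{g_i}v|^2-Ca^{-1}|v|^2$. On $\{d\ge a\}$ we have $H_\lambda=O(a^{-2})$, and $(K_k)$ gives $|\rho|\ge\tau^{-o(1)}$. So, if $e\ge\mathcal L+|\rho|^2|v|^2$,

$$a^{-2}|v|^2\le CH_\lambda(v)+\tau^{o(1)}e(v),\tag{4.1}$$

with $C$ independent of $\eta$.

It now suffices to find a subelliptic $e$ and cutoffs $\psi$, equal to $1$ near $x_0$ and of arbitrarily small support, such that on $\{d\le a\}$, for small $a$,

$$|\iota_\psi v|^2\le Ca^{2k-2}|v|^2+Ce(v),\qquad|H_\psi(v)|\le Ca^{k-2}|v|^2+Ce(v).\tag{4.2}$$

Indeed, (4.2) gives $G(v)\le(1+C\eta a^{-2})|v|^2+\tau^{o(1)}e(v)$ everywhere. By (4.1), this implies (3.1) once $\eta$ is small.

### 4.2. Case (a)

For $k=1$, every cutoff satisfies (4.2).

For the superlogarithmic estimate, let $\Psi'$ be a cutoff like $\Psi$ with a smaller cone, and let $\Delta_j$ be Littlewood–Paley projections. Put $v_j=\chi_1\Delta_j\Psi'v$ and $\tau=2^j$. Apply Lemma 1 to (4.1) with $\Phi=0$, and argue as in (ii). For large $j$ this gives

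$$j^2\|v_j\|^2\le C\eta^2Q(v_j)+2^{-j}\|v\|^2.$$

The usual commutator estimates give $\sum Q(v_j)\le CQ(v)$, and microlocal ellipticity gives $\|(1-\Psi')v\|_1^2\le CQ(v)$. Summing,

$$\|(\log\Lambda)v\|^2\le C\eta^2Q(v)+C_\eta\|v\|^2.$$

For $v=\zeta\Psi^+\varphi$ the last term of $Q$ is controlled by ellipticity, and this is Kohn's estimate.

### 4.3. Approximate first integrals

Work near a point $x_1\in S$ where $TS\cap N=0$, and let $m=\dim_{\mathbb C}N_{x_1}$. Choose a complex subbundle $\mathcal E$ of the complex tangent bundle that is complementary to $N$ at $x_1$. Let $\mathcal D$ be its Levi-orthogonal complement, with real frame $X_1,\dots,X_{2m}$. Put $\nu=\sum\mathcal L(X_i)$.

The $\mathcal E$-component of a vector $V$ is $O(\mathcal L(V)^{1/2})$. If we include $|v|\mathcal L(v)^{1/2}$ in $e$, then for (4.2) we need only estimate $d\psi$ and $H_\psi$ on $\mathcal D$.

Let $\theta$ be a real annihilator of the complex tangent bundle. We claim that

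$$d\theta(X_i,X_j)=O(\nu),\qquad[X_i,X_j]\in\mathcal D+O(\sqrt\nu).\tag{4.3}$$

The first statement follows from $\mathcal L\ge0$. For the second, let $Z$ be a section of $\mathcal E$. Then $d\theta(X_i,Z)=0$, so $[X_i,Z]$ is complex tangential. Expanding $dd\theta(X_i,X_j,Z)=0$ gives

$$d\theta([X_i,X_j],Z)=Z\big(d\theta(X_i,X_j)\big)+O(\nu).$$

The right side is $O(\sqrt\nu)$, by polarization and Glaeser's inequality $|\nabla f|\le C\sqrt f$ for $f\ge0$. Since $d\theta$ is nondegenerate on $\mathcal E$, (4.3) follows.

Choose a submanifold $P\supset S$ complementary to $\mathcal D$. Use the coordinates

$$x=\exp\Big(\sum y_iX_i\Big)\sigma,\qquad\sigma\in P,$$

in which $|y|\le Cd$. Let $\nu_*(x)$ be the maximum of $\nu$ on this flow line from $\sigma$ to $x$. Then

$$X_i\equiv Z_i\ \bmod\operatorname{span}(\partial_{y_j}),\qquad|Z_i|\le Cd\sqrt{\nu_*},\qquad|\theta(Z_i)|\le Cd\,\nu_*.\tag{4.4}$$

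To prove this, freeze $y$ and put $Y=\sum y_iX_i$. By the variation formula, $\partial_{y_i}$ is an average of vectors $V$ obtained by transporting $X_i$ along the flow of $Y$. Let $V''$ be the class of $V$ modulo $\mathcal D$. Along the flow, (4.3) gives

$$|\dot V''|\le C|y|(\sqrt\nu+|V''|),\qquad\Big|\frac{d}{ds}\theta(V)\Big|=|d\theta(Y,V)|\le C|y|(\nu+|\theta(V)|).$$

Both $V''$ and $\theta(V)$ vanish initially, so Gronwall's inequality gives them the bounds in (4.4). The $\mathcal D$-component of $\partial_{y_i}$ is $X_i+O(|y|)$. Solving for $X_i$ gives (4.4).

### 4.4. Case (b)

The rank of $\mathcal L$ along $S$ is locally constant on a dense open subset of $S$. Near a point $x_1$ of this subset, $\mathcal D=N$ along $S$. Hence $\nu$ and $\nu_*$ are $O(d^2)$.

By transversality there is a function $t$, independent of $y$, which is a coordinate on $S$ and has $dt$ proportional to $\theta$ along $S$. Let $\psi$ be a function of $t$. Then $d\psi=O(1)\theta+O(d)$, so (4.4) gives $X_i\psi=O(d^3)$. It follows that $X_jX_i\psi=O(d^2)$. With (4.3), this gives $H_\psi=O(d^2)$ on $\mathcal D$. These bounds are (4.2) with $k=4$.

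Now choose such a point on each side of $x_0$, as close as we wish. Take a cutoff which, near $S$, is a function of $t$ close to these two points, is $1$ between them, and is $0$ beyond them. This proves (b).

### 4.5. Case (c)

Take $x_1=x_0$. If $m<q$, then $|v|^2\le C\mathcal L(v)$ and (4.2) is trivial. So let $m=q$.

Choose the frame so that $L_1,\dots,L_q$ span $\mathcal D^{1,0}$. Write $v_0=v_{1\cdots q}$, and let $v'$ collect the other components. Both $|v'|^2$ and $\nu|v|^2$ are dominated by $\mathcal L(v)$, plus $|v_{\rm nor}|^2$ in (N). So they are subelliptic.

For $j\le q$ and $K=\{1,\dots,q\}\setminus\{j\}$,

$$L_jv_0=\pm(D^*v)_K+\sum_{i>q}\pm L_iv_{iK}+O(v).$$

Let $f$ be real and smooth. Integrating by parts as in [K79], and using $\|\bar L_iv\|^2\le CQ(v)$, we get

$$\|(L_jf)v_0\|^2=\big(L_j(fv_0)-fL_jv_0,\,(L_jf)v_0\big)\le C(\|fv\|+\|v'\|)\,Q(v)^{1/2}.$$

So if $f^2|v|^2$ is subelliptic, then so is $(X_if)^2|v|^2$. Put

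$$F=\sum_{|I|<2k}|X_I\nu|,$$

where $X_I$ runs over products of the $X_i$. By induction, $F^{1/2}|v|^2$ is subelliptic. Include it in $e$.

Take a cutoff $\psi$ that is independent of $y$ for small $y$. Let $d(x)\le a$ and $x_h=\exp(hX_j)x$, with $|h|\le a$. Taylor's formula along two successive flows gives $\nu_*(x_h)\le C(F(x)+a^{2k})$. By (4.4),

$$|X_i\psi(x_h)|\le Ca\big(F(x)^{1/2}+a^k\big).$$

The degree-$k$ Taylor polynomial of $h\mapsto X_i\psi(x_h)$ obeys the same bound on $[-a,a]$. Hence

$$|X_jX_i\psi(x)|\le C\big(F(x)^{1/2}+a^k\big).$$

By (4.3), $H_\psi$ satisfies this bound on $\mathcal D$. This gives (4.2) and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Suppose that $\Box$ is hypoelliptic on $(0,1)$-forms on a smooth bounded pseudoconvex domain. Let $\mathbf N=\Box^{-1}$, and let $V\Subset U$ be open in $\bar\Omega$. The closed graph theorem gives, for each $l$,

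$$\|\bar\partial^*\mathbf N\alpha\|_{C^l(V)}\le C\|\alpha\|\qquad\text{whenever }\alpha=0\text{ on }U.\tag{5.1}$$

We violate (5.1) by a quantitative version of Christ's spiraling idea [C3].

**The domain.** Choose $r_j\downarrow0$ rapidly, with $\omega(20r_j)\ge r_j^{-3j}$. Put $x=\log|z|$, $x_j=\log r_j$ and $\epsilon_j=\exp(-r_j^{-3j})$. Fix $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Fix a smooth $\beta\ge0$ with zero set $[-\frac12,\frac12]$.

Near $z=0$, let $\rho=e^{-1/\sqrt{|z|}}$, except on the annuli $|x-x_j|<2$. There let

$$\rho=(1-\chi)e^{-1/\sqrt{|z|}}+\chi\cdot(r_j^{\,j}\beta+\epsilon_j),$$

with $\chi$ and $\beta$ evaluated at $x-x_j$. Then $\rho$ is smooth, and $\rho\ge e^{-\omega(2|z|)}$ near $0$. Extend $\rho$ to a radial function, positive on $0<|z|<1$ and equal to $-\frac12\Delta\log(1-|z|^2)$ near $|z|=1$.

Let $\phi$ be the radial solution of $\Delta\phi=\rho$ with $\phi(0)=0$, and put

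$$\Omega=\{(z,\zeta):|z|<1,\ |\zeta|<e^{-\phi(z)}\}.$$

Near $|z|=1$ this domain is locally biholomorphic to a ball. Elsewhere its Levi form is a positive multiple of $\rho$. So $\Omega$ has the stated geometry, with $S=\{0\}\times\{|\zeta|=1\}$, and $d\le2|z|$ near $S$. On $\Omega$ we have $|\phi_z|\le C|\zeta|^{-2}$ and $\rho\le C|\zeta|^{-4}$.

**A complex zero.** The function $h(x)=\phi(e^x)$ is convex, with $h''=|z|^2\rho$. Put

$$m=h'(x_j),\qquad k=\lceil\epsilon_j^{-1/2}\rceil,\qquad\tau_j=k/m.$$

Then $cr_j^{j+2}\le m\to0$, so $1/m=o(\log\tau_j)$.

Let $\tilde h(y)=h(x_j+y)-h(x_j)-my$. For $\tau=\tau_j+\sigma/m$,

$$I(\tau):=\int_{-\infty}^0e^{2kx-2\tau h(x)}dx=e^{2kx_j-2\tau h(x_j)}\int e^{-2\sigma y-2\tau\tilde h(y)}dy.$$

As $j\to\infty$, $\tau_j\tilde h$ tends to $0$ on $[-\frac12,\frac12]$ and to $\infty$ elsewhere. By convexity and dominated convergence, the last integral tends to $\sinh\sigma/\sigma$, locally uniformly in $\sigma\in\mathbb C$. Hurwitz's theorem gives $\sigma_j\to i\pi$ such that $\tau=\tau_j+\sigma_j/m$ satisfies $I(\tau)=0$.

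**The test function.** Put

$$v(z)=2\bar z^{-k}e^{2\tau\phi}\int_{-\infty}^{\log|z|}e^{2kx-2\tau h(x)}dx.$$

This is $z^k$ times a smooth radial function, and $v_z-2\tau\phi_zv=z^{k-1}$.

Because $I(\tau)=0$, we may integrate over either side of $\log|z|$. The function $kx-(\operatorname{Re}\tau)h$ is concave, with slope at least $1$ for $x\le-\log\tau_j$. Choosing the side on which it stays below its value at $\log|z|$, we get $|v|\le C|z|^k\log\tau_j$. Consequently $|\nabla v|\le C\tau_j^2|z|^{k-1}|\zeta|^{-2}$ on $\Omega$.

With $t=\arg\zeta$ and $G=v\zeta^{\tau-1}\chi(t)$, define

$$u=\partial_zG-2\phi_z\partial_\zeta(\zeta G)=\zeta^{\tau-1}\big(z^{k-1}\chi(t)+i\phi_zv\chi'(t)\big).$$

The field $\partial_z-2\phi_z\zeta\partial_\zeta$ is tangent to $b\Omega$. By the divergence theorem $u$ is orthogonal to all monomials, and hence to the Bergman space. So $u=\bar\partial^*\mathbf N\bar\partial u$.

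Moreover $\bar\partial u=0$ for $|t|<1$. Since $\operatorname{Re}\tau=\tau_j+o(1/m)$ and $\operatorname{Im}\tau=o(\log\tau_j)$,

$$|\bar\partial u|\le C\tau_j^3|z|^{k-1}|\zeta|^{\operatorname{Re}\tau-5}\le C\tau_j^3\big(|z||\zeta|^{1/m}\big)^{k-1}.$$

The last factor attains its maximum $M_j$ on $\bar\Omega$ at $p_j=(r_j,e^{-\phi(r_j)})$, and $p_j\to(0,1)$. But

$$|\partial_\zeta^5u(p_j)|\ge c\,\tau_j^5e^{-2/m}M_j\ge\tau_j^4M_j.$$

This contradicts (5.1). ∎

## 6. Convex domains: sufficiency

Let $r$ be a convex defining function, and put

$$\Gamma=\Big(r_{z_1},\dots,r_{z_n},\sum z_jr_{z_j}\Big).$$

For each real component $\gamma$ of $\Gamma$ and each $V\in T^{1,0}M$, we have

$$|V\gamma|\le C\mathcal L(V)^{1/2},\qquad|H_\gamma(V)|\le Ce(V),\qquad\text{where }e(V)=|V|\mathcal L(V)^{1/2}.\tag{6.1}$$

To see this, identify $V$ with a vector in $\mathbb C^n$. Convexity gives

$$|\nabla^2r\cdot V|^2+|\nabla^2r\cdot iV|^2\le C\big(\nabla^2r(V,V)+\nabla^2r(iV,iV)\big)=4CH_r(V).$$

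Glaeser's inequality for $z\mapsto H_r(V)\geq0$ bounds the Hessians of the $r_{z_j}$. For the last component of $\Gamma$, use the product rule and $\sum V_jr_{z_j}=0$.

Fix small $\ell$ and $\epsilon$. Let $p\in M$ and $\delta=\tau^{-\epsilon/5}$. For a suitable constant $C_1$, the convex set

$$K_p=\Big\{z\in\bar\Omega:\Big|\sum r_{z_j}(p)(z_j-p_j)\Big|\le C_1\delta\Big\}$$

contains every $z\in M$ with $|\Gamma(z)-\Gamma(p)|\le2\delta$. It lies within $C\delta$ of $M$, and it contains a ball of radius $c\delta$.

By John's ellipsoid theorem there are a point $z_*$ and a positive real quadratic form $\mathsf q\le C\delta^{-2}|\cdot|^2$ such that

$$\{\mathsf q(z-z_*)\le1\}\subset K_p\subset\{\mathsf q(z-z_*)\le4n^2\}.$$

Define a Hermitian norm by $|V|_*^2=\mathsf q(V)+\mathsf q(iV)=2H_{\mathsf q}(V)$.

Let $z\in K_p$ and $V=z-p$, with $|V|\ge\ell$. Then $K_p$ contains the segment $[p,z]$ and the disc $\{z_*+\zeta V:|\zeta|\le1/|V|_*\}$. Their average contains a rectangle of half-length $\ell/4$ and half-width $\ell/(2|V|_*)$. So (R) gives $R=R(\tau)$, independent of $p$, with $R/\log\tau\to\infty$ and

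$$|z-p|_*\ge R\qquad\text{for }z\in K_p,\ |z-p|\ge\ell.$$

Take a smooth $0\le\kappa\le1$ with $\kappa=1$ on $[0,\frac14]$ and $\kappa=0$ on $[1,\infty)$. For $i=1,2$ put $\chi_i=\kappa(|\Gamma-\Gamma(p)|^2/(i\delta)^2)$. On $M$ define

$$\psi=\chi_1\,\kappa(|z-p|_*^2/R^2),\qquad\lambda_1=\chi_2\,\mathsf q(z-z_*)/4n^2 .$$

Then $\psi(p)=1$, $\psi$ is supported within $\ell$ of $p$, and derivatives of order $j$ of both functions are $O(\delta^{-j})$. By (6.1),

$$|V\psi|^2+|H_\psi(V)|\le CR^{-2}\chi_2|V|_*^2+C\delta^{-2}e(V),$$

$$H_{\lambda_1}(V)\ge c\chi_2|V|_*^2-C\delta^{-2}e(V).$$

Condition (R) excludes affine discs in $M$. So $M$ has property (P); see [FS] and [St, Theorem 4.26]. That is, there is a smooth $0\le\lambda_0\le1$ with $H_{\lambda_0}(V)\ge2|V|^2/\epsilon$ on $M$. Now $\lambda=(\lambda_0+\lambda_1)/2$ satisfies (3.1) for large $\tau$, and Proposition 2 applies. ∎

*Proof of Corollary D.* If (R) fails, then $r=O(\delta_j)$ on rectangles of fixed length and half-width $W_j=c/|\log\delta_j|$, where $\delta_j\to0$. Fix $i<l$. By Taylor's formula, the derivatives of order $i$ of $r$ along the complex line are $O(W_j^{-i}(\delta_j+W_j^l))$ on the central segment. These bounds tend to $0$.

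A limit of the central segments is therefore a complex tangential segment in $b\Omega$ consisting of points of infinite type. Either hypothesis excludes this. ∎

## 7. Convex domains in $\mathbb C^2$: necessity

We first construct solutions with at most exponential growth on a long planar rectangle. Here $z=x+iy$, $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$.

**Lemma 3.** There are absolute constants $\eta,A_0,C>0$ with the following property. Let $A\ge A_0$ and $Y=\{|x|<\pi/2,\ |y|<2A\}$. Let $\varphi\ge0$ be smooth and convex on $\bar Y$, with $\varphi\le\eta$ for $|x|\le\pi/2-\eta$.

Then there is $v\in H^2_{\rm loc}(Y)$ such that $f=\partial v-2\varphi_zv$ is holomorphic for $|y|<A$, and

$$\|f\|_{L^2(|z|<1)}\ge1,\qquad\big\|(1+\varphi)^{1/6}e^{-\varphi}\big(|v|+|\bar\partial v|+|f|+|\bar\partial f|\big)\big\|\le Ce^{3A}.$$

*Proof.* **Weighted inequalities.** For $g\in H_0^1(Y)$, put $v=e^{2\varphi}g$, so that $f=e^{2\varphi}\partial g$. Integration by parts gives

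$$I(g):=\|e^\varphi\partial g\|^2=\|e^{-\varphi}\bar\partial v\|^2+2\int\varphi_{z\bar z}|g|^2e^{2\varphi}.\tag{7.1}$$

Let $b=\log(1+\varphi)$. Then $|b_z|^2\le\varphi_{z\bar z}-b_{z\bar z}$. Put $X=\|b_ze^\varphi g\|$. Integrating the $b_{z\bar z}$ term by parts gives $X^2\le I/2+2X\sqrt I$. Hence

$$\|b_ze^\varphi g\|^2\le9I(g).\tag{7.2}$$

Where $\varphi>1$, convexity gives $|\varphi_x|\ge(\varphi-\eta)/\eta$, and so $|b_z|\ge1/(8\eta)$. Also $\|g\|^2\le\|\nabla g\|^2\le4I(g)$. Therefore

$$\int_{\varphi>1}|g|^2e^{2\varphi}\le C\eta^2I(g),\qquad\|e^\varphi g\|^2\le CI(g).\tag{7.3}$$

For real Lipschitz $w$ we have Agmon's identity

$$\operatorname{Re}\int e^{2\varphi}\partial g\,\overline{\partial(w^2g)}=I(wg)-\|e^\varphi g\,\partial w\|^2.\tag{7.4}$$

**Comparison with a strip.** Let $\mu=200$, and let $V$ be the indicator function of $Y\cap\{\varphi\le1\}$. Let $R$ be the solution operator of the form

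$$a(g)=4I(g)+\mu\|Vg\|^2\quad\text{on }H_0^1(Y).$$

We regard $R$ as an operator on $L^2$ of the strip $|x|<\pi/2$. Let $R_0=(-\Delta+\mu)^{-1}$ be the Dirichlet resolvent on the strip. Let $\Pi$ be the indicator function of $\{|y|<A\}$, and put $E=\mu\Pi(RV-R_0)$. Below, $o(1)$ refers to $\eta\to0$ and $A\to\infty$, uniformly in $\varphi$.

We claim that $\|E\|_{L^2\to L^2}=o(1)$. By (7.3), $\|R(1-V)\|=O(\eta)$, and

$$\|\nabla g\|^2+\mu\|g\|^2\le(1+C\eta)a(g).$$

So $P=(1+C\eta)R_0-R$ is a nonnegative operator.

Let $h=\Pi h$. Then $R_0h$ is bounded in $H^2\cap H_0^1$ and decays exponentially for $|y|>A$. Cutting it off to $\{|x|<\pi/2-\eta,\ |y|<2A\}$ changes it by $o(1)\|h\|$ in $H^1$. Use the result as a trial function in

$$(Rh,h)=\sup_g\big(2\operatorname{Re}(h,g)-a(g)\big).$$

This gives $(Rh,h)\ge(R_0h,h)-o(1)\|h\|^2$. Thus $\|\Pi P\|^2\le\|P\|\,\|\Pi P\Pi\|=o(1)$, and the claim follows.

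For small $\eta$, (7.3) gives $\|e^\varphi g\|^2\le a(g)/20$. By (7.4) with $w=e^{-3|y|}$, the operator $R$ is uniformly bounded on $L^2(e^{-6|y|})$. The same holds for $R_0$. By interpolation, $E$ has norm $o(1)$ on $\mathcal X=L^2(e^{-3|y|})$.

**Construction.** The Dirichlet operator $-\Delta$ on the strip has a right inverse $\mathcal G$ that is bounded on $\mathcal X$. To define it, expand in $\sin l(x+\pi/2)$. For $l\ge2$, convolve in $y$ with $e^{-l|y|}/2l$. For $l=1$, use $-\int_0^y\sinh(y-y')h_1(y')\,dy'$.

Then $1+\mu\mathcal G$ is a right inverse of $1-\mu R_0$. The kernel of $1-\mu R_0$ contains $g_0=e^y\cos x\in\mathcal X$. Solve

$$k=g_0+(1+\mu\mathcal G)Ek$$

by a Neumann series. Then $\|k-g_0\|_{\mathcal X}=o(1)$ and $k-\mu R_0k=Ek$. Consequently $g:=\mu RVk\in H_0^1(Y)$ equals $k$ for $|y|<A$.

The corresponding $f=e^{2\varphi}\partial g$ satisfies

$$-4\bar\partial f=h:=\mu V(k-g).$$

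Here $h$ is supported in $\{|y|\ge A,\ \varphi\le1\}$, and $\|h\|\le Ce^{3A}$. Elliptic regularity gives $g\in H^2_{\rm loc}$. On the unit disc $g$ is $L^2$-close to $g_0$, and $\partial g_0\ne0$. So $\|f\|_{L^2(|z|<1)}\ge c$.

Finally take $w=(1+\varphi)^{1/6}$ in (7.4). By (7.2) and (7.3),

$$3I(wg)\le|(h,w^2g)|\le C\|h\|\,I(wg)^{1/2}.$$

Now (7.1)–(7.3), applied to $wg$, give the weighted bound. Divide $v$ by $c$. ∎

Suppose that (R) fails and that $\Box$ is hypoelliptic. Then $b\Omega$ contains no analytic disc [Ca, DP]. We derive a contradiction to (5.1). All limits are taken along a sequence of rectangles violating (R).

**Step 1. Coordinates.** We may assume that the rectangles have a small fixed length and half-width $W=c/|\log\delta|$. Take unitary coordinates $(z,w)$ at the boundary point nearest the centre of a rectangle. After passing to a subsequence, these boundary points converge to some $p_\infty$.

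In a ball of fixed size, $\Omega$ is given by

$$\sigma:=\operatorname{Re}w-F(z,t)>0,\qquad t=\operatorname{Im}w.$$

Here $F\ge0$ is convex, with uniformly bounded derivatives. Put $\phi=F(\cdot,0)$.

On the rectangle $w$ is complex affine, $\operatorname{Re}w\ge0$, and $|w|\le\delta$ at the centre. So $|w|\le C\delta/W$ on the rectangle. After a rotation in $z$, and with $s_0=\frac12|\log\delta|$, we obtain

$$\phi\le e^{-s_0}\quad\text{on }\{|x|\le c/s_0,\ |y|\le\ell_0\},$$

for fixed $c,\ell_0>0$.

**Step 2. A scale with steep walls.** Fix $\vartheta=\min(\eta/16,1/100)$. Let $I(s)$ be the interval $\{x\in[-\ell_0,\ell_0]:\phi(x)\le e^{-s}\}$.

Start from $s=s_0$, and replace $s$ by $(1-\vartheta)s$ as long as

$$|I((1-\vartheta)s)|>(1+2\vartheta)|I(s)|.$$

Each step multiplies $s|I(s)|$ by at least $(1-\vartheta)(1+2\vartheta)>1$. Since $|I|$ is bounded, the process stops, and the final $s$ tends to infinity with $s_0$. Write $I=I(s)$ and $I'=I((1-\vartheta)s)$. Then

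$$c/s\le|I|\le|I'|\le(1+2\vartheta)|I|.$$

Also $|I'|\to0$, since otherwise convexity would give a disc in $b\Omega$ in the limit.

Put $\varepsilon=e^{-(1-\vartheta)s}$, and let $|y|\le\vartheta\ell_0$. Convex combinations with points of $[-i\ell_0,i\ell_0]$ show two things:

* $\phi(x+iy)\le e^{-s}$ for $x\in(1-\vartheta)I$;
* $\phi(x+iy)\ge\varepsilon$ at the endpoints $x$ of $(1+\vartheta)I'$.

Set

$$b=(1+\vartheta)|I'|/\pi,\qquad\tau=e^{(1-\vartheta/2)s},\qquad\varphi=\tau\phi.$$

Then $\tau\varepsilon=e^{\vartheta s/2}\le\tau^\vartheta$. Since $b\ge c/s$, we can fix $\ell\le\vartheta\ell_0/2$ so small that $A=\ell/b$ satisfies $3A\le\vartheta s/24$. This is where the failure of (R) is used.

We have $A\to\infty$. After a translation and a dilation by $1/b$, Lemma 3 applies to $Y'=(1+\vartheta)I'\times(-2\ell,2\ell)$. It yields $v$ and $f$ with weighted norms at most $e^{\vartheta s/24+o(s)}$. Moreover $\|f\|_{L^2(\mathbb D_b)}\ge1$ on a disc $\mathbb D_b$ of radius $b$ on which $\varphi\le1$.

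**Step 3. Cutting off.** On the convex set $\mathcal K=Y'\cap\{\phi\le\varepsilon\}$ we have

$$|\nabla\phi|+|\nabla^2\phi|\le\varepsilon e^{o(s)}.\tag{7.5}$$

Indeed, fix $l\geq3$ and put $h=e^{-s/l}$. Contracting $\mathbb D_b$ towards $z\in\mathcal K$ gives a disc of radius $hb$ in $\mathcal K$, within distance $Ch$ of $z$. On that disc the Taylor polynomial of $\phi$ at $z$ of degree $l-1$ is $O(\varepsilon)$. So the left side of (7.5) is $O(b^{-l}h^{-2}\varepsilon)$. As $l$ is arbitrary, (7.5) follows.

Take $\kappa\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set

$$\chi=\kappa(4\phi/\varepsilon)\kappa(y/\ell),\qquad\tilde v=\chi v,\qquad\tilde f=\partial\tilde v-2\varphi_z\tilde v=\chi f+v\,\partial\chi.$$

Then $\chi$ has compact support in the interior of $Y'$, and its first two derivatives are at most $e^{o(s)}$. For $|y|<\ell$ these derivatives are supported where $(1+\varphi)^{1/6}\ge ce^{\vartheta s/12}$. Therefore

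$$\big\|e^{-\varphi}\big(|\tilde v|+|\tilde f|+|\bar\partial\tilde f|\big)\big\|\le\tau^\vartheta,\qquad\|e^{-\varphi}\bar\partial\tilde f\|_{L^2(|y|<\ell)}\to0.\tag{7.6}$$

**Step 4. Return to $\Omega$.** Put $t_0=\tau^{-3/4}$. At $t=0$, Glaeser's inequality gives $|F_t|^2\le C\phi$, and convexity gives $|F_{zt}|^2\le C|\nabla^2\phi|$. With (7.5) and Taylor's formula in $t$, we obtain

$$\tau|F-\phi|+|F_t|+|F_z|/t_0\le\tau^{-1/5}\qquad(z\in\mathcal K,\ |t|\le t_0).\tag{7.7}$$

Choose $\beta\in C_0^\infty(\{|w|<1\})$, equal to $1$ near $0$, with $\beta_{\bar w}=O(|\operatorname{Re}w|^5)$. Put

$$B=\beta(w/t_0),\qquad u=\tilde f(z)e^{-\tau w}B,\qquad\mathsf n=(t_0/\tau)^{1/2}.$$

For $z\in\mathcal K$ and $|t|\le t_0$, (7.7) gives $|e^{-\tau w}|\asymp e^{-\varphi}e^{-\tau\sigma}$. So integration in $w$ contributes a factor $\mathsf n$ to $L^2$ norms.

The field $Z=(1+iF_t)\partial_z+2F_z\partial_w$ is divergence free. It annihilates $\sigma$ and all antiholomorphic functions. Integrating over $\{\sigma>\epsilon\}$ and letting $\epsilon\to0$ shows that

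$$u'=Z\big(\tilde ve^{-2\tau\phi}e^{\tau\bar w-2\tau\sigma}B\big)=e^{-\tau w+2\tau(F-\phi)}\big((1+iF_t)\tilde fB+2F_z\tilde vB_w\big)$$

is orthogonal to the Bergman space. Let $\mathbf P$ be the Bergman projection. By (7.6) and (7.7),

$$\|\mathbf Pu\|\le\|u-u'\|\le C\tau^{\vartheta-1/5}\mathsf n=o(\mathsf n).$$

On the support of $u$ we have $\operatorname{Re}w\le C\tau^{\vartheta-1}(1+\tau\sigma)$. Hence $|B_{\bar w}|\le\tau^{-1/5}(1+\tau\sigma)^5$ there.

Split $\bar\partial u=\alpha'+\alpha''$ into its parts on $|y|<\ell$ and on $|y|\ge\ell$. By (7.6),

$$\|\alpha'\|=o(\mathsf n),\qquad\|\alpha''\|\le C\tau^\vartheta\mathsf n.$$

Since $u=\mathbf Pu+\bar\partial^*\mathbf N\bar\partial u$ and $\bar\partial^*\mathbf N$ is bounded on $L^2$,

$$\|u-\bar\partial^*\mathbf N\alpha''\|=o(\mathsf n).$$

The forms $\alpha''$ vanish in a fixed neighbourhood of $p_\infty$. The sets $O=\Omega\cap\{z\in\mathbb D_b,\ |w|\le t_0\}$ shrink to $p_\infty$ and have volume at most $t_0^2$. So (5.1) with $l=0$ gives

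$$\|\bar\partial^*\mathbf N\alpha''\|_{L^2(O)}\le Ct_0\tau^\vartheta\mathsf n=o(\mathsf n).$$

Thus $\|u\|_{L^2(O)}=o(\mathsf n)$. But $\|f\|_{L^2(\mathbb D_b)}\ge1$ and $\varphi\le1$ on $\mathbb D_b$, so $\|u\|_{L^2(O)}\ge c\,\mathsf n$. This contradiction completes the proof of Theorem C. ∎
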